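# Standing-wave beam splitters of any order: two pulses for fidelity, logarithmically many for intensity robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulsed optical standing waves split a dilute Bose–Einstein condensate into components of momentum $\pm2n\hbar k_0$. In numerically optimized two-pulse splitters, the fidelity tends to fall and the sensitivity to intensity tends to rise as $n$ increases. We prove two results that hold for every $n$, without truncating the momentum basis. First, two square pulses of equal amplitude reach fidelity arbitrarily close to one, whereas one square pulse cannot. Second, $O(\log n)$ short pulses of any prescribed shape reach fidelity $1-\varepsilon$ simultaneously for all intensities in any prescribed positive interval. Their total duration and their tolerance to initial momentum can be taken independent of $n$. Their total area is asymptotically within about a factor of two of the minimum. The part of the sequence that grows with $n$ is given explicitly.

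## I. Introduction

The signal of an atom interferometer grows with the momentum separating its arms. A fixed standing wave with a controlled intensity is among the simplest devices that create this separation. A useful splitter must populate the orders $\pm2n\hbar k_0$ selectively, even though the intensity seen by the atoms is imperfectly known.

Wu *et al.* [1] introduced the splitter made of two square pulses, and other short sequences were studied in Refs. [2, 3]. Cassidy, Boshier, and Harrell [4] optimized two-pulse sequences of several shapes and reduced their sensitivity, in some cases by an order of magnitude. For equal square pulses they found fidelities 0.999, 0.991, 0.968, and 0.923 at $n=1,\dots,4$. They left open the global optimum and a conceptual account of the higher orders.

Later work applied ensemble optimal control to the same model [5, 6]. The strongest result we know is that of Baker *et al.* [6], whose numerically designed waveforms reach $n=20$ with 10–40% parameter variation. Controllability theorems apply at every order [7, 8], but they do not give the scaling of the pulse count with $n$. Symmetric Bloch oscillations [9] and sequential Bragg diffraction [10] reach larger orders using moving lattices. They spend one Bloch period or one pulse on each step of $2\hbar k_0$.

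In this paper we determine the global optimum of the two-pulse protocol for all $n$: it is one. We then construct an intensity-robust splitter whose pulse count is logarithmic in $n$ and whose duration is bounded.

Several ingredients are borrowed. The first result uses the fractional Talbot effect as in optical array illuminators [11], and rationally independent spectra as in Ref. [12]. The second uses phase-stable acceleration [13, 14], accelerator modes of kicked atoms [15], Gaussian wave packets [16], and the polynomial compensation method of Li and Khaneja [17]. To our knowledge, the two theorems and the geometric kick schedule are new.

Section II sets up the model and four lemmas. Section III states and proves the results. Section IV compares them with earlier work and gives their limitations, and Sec. V concludes.

## II. Method

We use the one-dimensional, non-interacting model of Refs. [1, 4], with light-shift potential $\hbar\Omega(t)\cos 2k_0x$ and recoil frequency $\omega_r=\hbar k_0^2/2m$. Set $\theta=2k_0x-\pi$ and $u=\Omega/4\omega_r\ge0$, and measure time in units of $1/4\omega_r$. Then

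$$
i\dot\psi=\left[p^2-\lambda u(t)\cos\theta\right]\psi,\qquad p=-i\partial_\theta . \tag{1}
$$

The factor $\lambda\in\Lambda=[\lambda_-,\lambda_+]$, with $\lambda_->0$, is the unknown ratio of actual to nominal intensity.

An atom of initial momentum $2\kappa\hbar k_0$ stays in the span of the states $|j\rangle=e^{i(j+\kappa)\theta}/\sqrt{2\pi}$, $j\in\mathbb Z$. We identify this space with $\ell^2(\mathbb Z)$ for every $\kappa$. The initial state is $|0\rangle$. The reflection $\mathcal P|j\rangle=|-j\rangle$ maps the evolution at $\kappa$ to the evolution at $-\kappa$. At $\kappa=0$ the state therefore remains in the even subspace, spanned by $e_0=|0\rangle$ and $e_j=(|j\rangle+|-j\rangle)/\sqrt2$.

In terms of the final amplitudes $c_j$, the fidelity is

$$
F=\tfrac12\left(|c_n|+|c_{-n}|\right)^2 . \tag{2}
$$

At $\kappa=0$ this is the quantity $|C^+_{2n}|^2$ of Ref. [4]. For any $\kappa$, a value near one requires nearly half of the atoms in each arm. If the final state is within distance $\delta$ of $(e^{i\alpha}|n\rangle+e^{i\alpha'}|-n\rangle)/\sqrt2$ for some phases $\alpha,\alpha'$, then $F\ge1-\delta^2$.

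Free evolution and an instantaneous pulse of area $a$, called a kick, are

$$
D(\tau)=e^{-i\tau p^2},\qquad K(a)=e^{i\lambda a\cos\theta}.
$$

### A. Square pulses

Take $\lambda=1$ and $\kappa=0$, and let $H_q=p^2-q\cos\theta$ act on the even subspace. For $q\neq0$ it is a tridiagonal matrix with nonzero off-diagonal entries. Its eigenvalues $E_0(q)<E_1(q)<\cdots$ are therefore simple. They are real-analytic in $q\in\mathbb R$, with $E_j(0)=j^2$.

**Lemma 1.** *For all $q$ outside a countable set $Z$, the numbers $E_j(q)$ are linearly independent over $\mathbb Q$.*

*Proof.* Consider $\sum_{j\le J}\gamma_jE_j(q)$ with integer coefficients and $\gamma_J\ne0$. It suffices to show that this function is not identically zero. Its zeros are then isolated, and there are only countably many such combinations. The case $J=0$ follows from $E_0=-q^2/2+\cdots$, so let $J\ge1$.

Fix $j\le J$ and write $E_j=j^2+\sum_{s\ge1}\eta_sq^s$. Write the eigenfunction as $\sum_{s,l\ge0}v_{s,l}\,q^s\cos l\theta$, with $v_{0,l}=\delta_{lj}$ and $v_{s,j}=0$ for $s\ge1$. Let $B$ be the matrix of multiplication by $\cos\theta$ in the basis $\cos l\theta$. Its entries are $1/2$ or $1$ next to the diagonal and zero elsewhere. Comparing powers of $q$ gives

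$$
\eta_s=-(Bv_{s-1})_j,\qquad
(l^2-j^2)\,v_{s,l}=(Bv_{s-1})_l+\sum_{i=1}^{s-1}\eta_i\,v_{s-i,l}\quad(l\ne j). \tag{3}
$$

In particular, $v_{s,l}=0$ for $|l-j|>s$.

Choose a prime $\mathfrak p>\max(2J,|\gamma_J|)$ and put $h=\mathfrak p-2J$. Call a rational number *integral* if its reduced denominator is prime to $\mathfrak p$.

Only entries with $s+|l-j|\le2h$ contribute to $\eta_{2h}$, and the nonzero ones have $|l-j|\le h$. In the corresponding divisors $(l-j)(l+j)$ we have $0<|l-j|<\mathfrak p$ and $0<l+j\le\mathfrak p$. Equality holds only for $j=J$ and $l=J+h$. Hence $\eta_{2h}$ is integral for every $j<J$.

Now let $j=J$. By induction in Eq. (3), the entries with $s+|l-J|<2h$ are integral, as are the $\eta_i$ with $i<2h$. So are the entries with $s+|l-J|=2h$ and $l<J$. However,

$$
v_{h,J+h}=\prod_{s=1}^{h}\frac1{2s(2J+s)}
$$

has $\mathfrak p$ in its denominator. Consider the chain

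$$
v_{h,J+h},\ v_{h+1,J+h-1},\ \dots,\ v_{2h-1,J+1},\ \eta_{2h}.
$$

By Eq. (3), each term is an integral number plus a multiple of its predecessor. The multiplier has numerator and denominator prime to $\mathfrak p$. Thus $\eta_{2h}$ is not integral for $j=J$.

Since $\mathfrak p\nmid\gamma_J$, the coefficient of $q^{2h}$ in $\sum\gamma_jE_j$ is not integral. In particular, it is nonzero. ∎

A strong square pulse of suitable length can therefore imitate any even phase mask.

**Lemma 2.** *Let $f$ be real, continuous, even, and $2\pi$-periodic, let $\psi$ be an even state, and let $\delta>0$. For every sufficiently large $q\notin Z$ there is a $\tau>0$ with $\|e^{-i\tau H_q}\psi-e^{if}\psi\|<\delta$.*

*Proof.* Write $e^{if(\theta)}=G(-\cos\theta)$, with $G$ continuous and of modulus one on $\mathbb R$. As $q\to\infty$, the operator $H_q/q=p^2/q-\cos\theta$ converges to $-\cos\theta$ on smooth even functions, which form a common core.

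Convergence on a common core implies strong resolvent convergence, and hence strong convergence of every bounded continuous function of the operators (Ref. [18], Theorems VIII.25 and VIII.20). Thus $\|G(H_q/q)\psi-e^{if}\psi\|<\delta/2$ for large $q$.

Fix such a $q\notin Z$. By Lemma 1 and Kronecker's theorem, some $\tau>0$ brings any finite number of the phases $e^{-i\tau E_j}$ arbitrarily close to $G(E_j/q)$. Take enough of them that the remaining components of $\psi$ have small norm. ∎

### B. Shaped pulses

Kicks can be replaced by short pulses of any nonnegative shape. Consider $n_{\rm p}$ kicks of total area $A$, with $|\kappa|\le1$. Replace each by a pulse of the same area and duration $d$, keeping the gaps unchanged.

A kick with $s=\lambda a$ satisfies $K^{-1}pK=p-s\sin\theta$. It raises $\|p\psi\|$ by at most $s$, and it raises $\|p^2\psi\|$ by at most $2s\|p\psi\|+s+s^2$. By induction, $\|p^2\psi\|\le(2+\lambda_+A)^2$ throughout the ideal sequence, including partway through a kick.

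Treating the kinetic term during the pulses by Duhamel's formula, the final state changes in norm by at most

$$
n_{\rm p}\,d\,(2+\lambda_+A)^2 . \tag{4}
$$

### C. Intensity compensation at fixed order

Let $\kappa=0$. A *word* is a finite product of operators $K(a)$ and $D(\tau)$ with $a,\tau\ge0$ independent of $\lambda$. An *extended word* may also contain translations $T(\phi)=e^{-i\phi p}$. Since $D(2\pi)=1$ and $D(\pi)K(a)D(\pi)=K(-a)$, each class is a group.

The following lemma adapts the method of Ref. [17]. We will use it only for tasks whose size is independent of $n$.

**Lemma 3.** *Let $\chi_\lambda$ be a continuous family of unit vectors, and let $\delta>0$. There is an extended word $W_\lambda$ with $\|W_\lambda|0\rangle-\chi_\lambda\|<\delta$ for all $\lambda\in\Lambda$. If every $\chi_\lambda$ is even, a word suffices.*

*Proof.* By compactness, we may assume that all $\chi_\lambda$ lie in $\mathcal H=\operatorname{span}\{|j\rangle:|j|\le j_0\}$ for some $j_0\ge1$. In the even case, let $\mathcal H$ be the even part of this space.

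Conjugating a kick by $T(\phi)D(\tau)$ gives $e^{is\lambda B(\tau,\phi)}$ for any real $s$. Here $B(\tau,\phi)$ is Hermitian and couples only neighboring states, with

$$
\langle j+1|B(\tau,\phi)|j\rangle=\tfrac12e^{i(2j+1)\tau+i\phi}.
$$

By the Trotter formula, the exponential of any real linear combination of these generators is a limit of extended words. The limit holds in operator norm, uniformly in $\lambda$. If only $\phi=0$ occurs, words suffice.

Let $\omega$ be an odd integer with $|\omega|<2j_0$. Average $\cos(\omega\tau+\phi-\alpha)B(\tau,\phi)$ over $\tau=2\pi l/(4j_0+1)$, $l=0,\dots,4j_0$. Among the links $j\leftrightarrow j+1$ that touch $\mathcal H$, only two survive:

- the link $2j+1=\omega$, with element $e^{i\alpha}/4$;
- the link $2j+1=-\omega$, with element $e^{2i\phi-i\alpha}/4$.

The averaged operator therefore preserves $\mathcal H$. For $\phi=0$ and $\omega=2j+1>0$, it couples just $e_j$ and $e_{j+1}$ in the even subspace. In the general case, a further average over $\phi\in\{0,\pi/2\}$ removes the second link. In both cases we obtain the generators $\lambda X$ and $\lambda Y$ on every link of $\mathcal H$, where $X$ and $Y$ are the Pauli matrices of that link.

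On $\mathcal H$, the generators whose exponentials can be approximated uniformly in $\lambda$ form a closed real Lie algebra. This follows from the Trotter and group-commutator formulas. Repeated commutators give $\lambda^{2l+1}X$ and $\lambda^{2l+1}Y$ for all $l\ge0$.

Odd polynomials are dense in $C(\Lambda)$ because $\lambda_->0$, and the link matrices generate $\mathfrak{su}(\mathcal H)$. The algebra therefore contains every continuous map $\Lambda\to\mathfrak{su}(\mathcal H)$.

Finally, lift the path $\chi_\lambda$ to a continuous path $U_\lambda\in SU(\mathcal H)$ with $U_\lambda|0\rangle=\chi_\lambda$. Since $\Lambda$ is an interval and $SU(\mathcal H)$ is connected, $U_\lambda$ is homotopic to the identity. It is thus a finite product of exponentials of such maps. ∎

### D. Wave packets

From here on, $C$ denotes constants that depend only on $\lambda_\pm$. Define

$$
b=\frac{\lambda_-}{2},\qquad \theta_\lambda=-\arcsin\frac b\lambda,\qquad
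\sigma=\frac{\sqrt{\lambda^2-b^2}}{\lambda_+}\in\left[\frac{\sqrt3\lambda_-}{2\lambda_+},1\right].
$$

At $\theta_\lambda$, a kick of area $a$ transfers momentum $ba$, whatever the value of $\lambda$. For real $P$, $0<\tau\le1$, and $\operatorname{Im}z>0$, define a Gaussian on the line and its Bloch sum:

$$
g(\theta)=\left(\frac{\operatorname{Im}z}{\pi\tau}\right)^{1/4}e^{iPy+izy^2/2\tau},\quad y=\theta-\theta_\lambda,\qquad
\Phi_\kappa(P,\tau,z)=\sum_{l\in\mathbb Z}e^{-2\pi i\kappa l}g(\theta+2\pi l). \tag{5}
$$

The Bloch sum commutes with $K$ and $D$. Translating $g$ by a multiple of $2\pi$ changes the sum only by a phase. By the Cauchy–Schwarz inequality, the Bloch sum of any function $w$ has norm at most

$$
C\,\|(1+|y|)w\|_{L^2(\mathbb R)}. \tag{6}
$$

Introduce the Möbius maps $M_r$, for $r>0$, and the fixed point $\zeta_\lambda$ of $M_1$:

$$
M_r(z)=r\left(\frac{z}{1+2z}-\sigma\right),\qquad
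\zeta_\lambda=\frac{-\sigma+i\sqrt{2\sigma-\sigma^2}}{2}. \tag{7}
$$

We keep $z$ in a fixed compact neighborhood of $\{\zeta_\lambda:\lambda\in\Lambda\}$ in the upper half-plane. There $\|\Phi_\kappa\|=1+O(\sqrt\tau)$. By Eq. (6), $\Phi_\kappa$ is Lipschitz in $z$, uniformly in $P,\tau,\lambda,\kappa$.

**Lemma 4.** *Suppose that $P\tau/\pi$ is an integer and $a=1/(\lambda_+\tau)$. For every $r$ with $0<r\tau\le1$, there is a phase $\alpha$ such that*

$$
\left\|K(a)D(\tau)\Phi_\kappa(P,\tau,z)-e^{i\alpha}\Phi_\kappa\big(P+ba,\,r\tau,\,M_r(z)\big)\right\|\le C\sqrt\tau .
$$

*Proof.* Up to a phase, free evolution translates the Gaussian by $2P\tau\in2\pi\mathbb Z$ and replaces $z$ by $z/(1+2z)$. The phase imprinted by the kick is

$$
\lambda a\cos\theta=\lambda a\cos\theta_\lambda+bay-\frac{\sigma y^2}{2\tau}+R,\qquad |R|\le\frac{|y|^3}{6\tau}.
$$

The linear term adds $ba$ to $P$, and the quadratic term subtracts $\sigma$ from $z$. The Gaussian has width of order $\sqrt\tau$, so by Eq. (6) omitting $R$ costs at most $C\sqrt\tau$. Finally, Eq. (5) is unchanged when $\tau$ and $z$ are both multiplied by $r$. ∎

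## III. Results

### A. Two square pulses

**Theorem 1.** *Let $\lambda=1$, $\kappa=0$, $n\ge1$, and $\varepsilon>0$. For every sufficiently large $q\notin Z$, there are durations $\tau_1$ and $\tau_3$ such that two square pulses of common amplitude $u=q$, separated by*

$$
\tau_2=\frac{\pi}{8n^2},
$$

*give $F>1-\varepsilon$. For a single square pulse, the supremum of $F$ over amplitude and duration is less than one.*

*Proof.* Let $\xi=2n\theta$. Let $f(\xi)$ be the $2\pi$-periodic function equal to $\pi/4-|\xi|/2$ on $[-\pi,\pi]$. It is continuous and even, and $f(\xi+\pi)=-f(\xi)$.

The operator $D(\tau_2)$ multiplies $e^{il\xi}$ by $e^{-i\pi l^2/2}$, which is $1$ for even $l$ and $-i$ for odd $l$. Hence

$$
D(\tau_2)\,e^{if(\xi)}=\frac{e^{-i\pi/4}}{\sqrt2}\left[e^{if(\xi)}+ie^{if(\xi+\pi)}\right]
=\sqrt2\cos\!\left(f-\frac\pi4\right)=\sqrt2\,|\cos n\theta| . \tag{8}
$$

A first mask $e^{if}$ followed by the gap thus produces exactly the density of the target. A second mask equal to $\operatorname{sign}(\cos n\theta)$ then produces $e_n$.

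On the state (8), this second mask is approximated arbitrarily well in norm by continuous even phase masks. Apply Lemma 2 to each of the two masks, with the same large $q\notin Z$. The errors add because all the operators are unitary. This proves the first claim.

For one pulse, let $\varphi_j$ be the normalized eigenvectors of $H_q$. Then

$$
\sqrt F\le S(q)=\sum_j|\langle\varphi_j|e_0\rangle|\,|\langle\varphi_j|e_n\rangle| .
$$

The two sequences of moduli are unit vectors in $\ell^2$ with continuous coordinates, so $S$ is continuous in $q$. They are unequal, because $e_0$ and $e_n$ have mean energies $0$ and $n^2$. Hence $S(q)<1$ for every $q$.

To bound $S$ at large $q$, partition the real line into finitely many intervals $I$. The Cauchy–Schwarz inequality gives $S\le\sum_I\sqrt{\mu_0(I)\mu_n(I)}$, where $\mu_0$ and $\mu_n$ are the spectral measures of $H_q/q$ in the two states. By the convergence used in Lemma 2, these tend weakly to the spectral measures of $-\cos\theta$, which have no atoms. Letting $q\to\infty$ and then refining the partition gives

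$$
\limsup_{q\to\infty}S(q)\le\frac1\pi\int_0^\pi\sqrt2\,|\cos n\theta|\,d\theta=\frac{2\sqrt2}{\pi}<1 .
$$

Therefore $\sup_qS(q)<1$. ∎

### B. A geometric accelerator

We now construct the part of the robust splitter that grows with $n$. Fix a large integer $N$, and set

$$
\tau_*=N^{-4},\qquad \beta=\frac{b}{\pi\lambda_+}\le\frac1{2\pi}.
$$

Assume $n\ge2\pi N^5$. Define integers $m_0=N$ and $m_{i+1}=m_i+\lceil m_i/N\rceil$. Let $I$ be the first index with $\pi m_I/n\ge\tau_*$.

For an integer $L\ge0$ chosen below, put $Q=L+I$. Let $N_k=N$ for $0\le k\le L$, and $N_{L+i}=m_i$ for $0\le i\le I$. The schedule is

$$
P_Q=n,\qquad P_k=\frac{P_{k+1}}{1+\beta/N_k},\qquad
\tau_k=\frac{\pi N_k}{P_k},\qquad a_k=\frac1{\lambda_+\tau_k}. \tag{9}
$$

Step $k$, for $k=0,\dots,Q-1$, is a gap $\tau_k$ followed by a kick $a_k$. By construction $P_k\tau_k/\pi=N_k$ and $P_{k+1}=P_k+ba_k$, so Lemma 4 applies to every step.

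The value of $P_L$ does not depend on $L$. Since $\sum_i1/m_i\le2$, we have $P_L\ge ne^{-2\beta}\ge n/2$, and so $\tau_L\le\tau_*$. Choose $L$ as the least integer for which $\tau_0=\tau_L(1+\beta/N)^L\ge\tau_*$. Then

$$
\tau_0,\ \tau_Q\in[\tau_*,2\tau_*],\qquad P_0=\pi N/\tau_0 . \tag{10}
$$

In the first $L$ steps, the momentum grows geometrically and the packet narrows. In the last $I$ steps, the packet widens back to a size independent of $n$.

**Proposition.** *For $N$ larger than a constant depending on $\lambda_\pm$, this sequence has at most $CN\ln n$ kicks, duration at most $CN^{-3}$, and area at most $2n/\lambda_-$. For all $\lambda\in\Lambda$ and all $\kappa$, its propagator $U$ satisfies*

$$
\left\|U\Phi_\kappa(P_0,\tau_0,\zeta_\lambda)-e^{i\alpha}\Phi_\kappa(n,\tau_Q,\zeta_\lambda)\right\|\le C\,\frac{\ln N}{N} \tag{11}
$$

*for some phase $\alpha=\alpha(\lambda,\kappa)$.*

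*Proof.* Let $r_k=\tau_{k+1}/\tau_k$. Then

$$
r_k=\frac1{1+\beta/N}\quad(k<L),\qquad
r_k=\frac{1+\rho(N_k)}{1+\beta/N_k}\quad(k\ge L),\qquad \rho(x)=\frac{\lceil x/N\rceil}{x}.
$$

We have $|r_k-1|\le2/N$ for all $k$, and $r_k\ge1+1/(2N)$ for $k\ge L$. Thus $\tau_k$ first decreases and then increases geometrically, remaining between $\pi N/n$ and $2\tau_*$. It follows that

$$
Q\le CN\ln n,\qquad \sum_k\tau_k\le CN\tau_*,\qquad \sum_k\sqrt{\tau_k}\le CN\sqrt{\tau_*}=\frac CN . \tag{12}
$$

The area is $(n-P_0)/b\le2n/\lambda_-$.

Next we bound the total variation of $r_k$. The change at $k=L$ is $O(1/N)$. The factor $(1+\beta/N_k)^{-1}$ is monotone and varies by at most $\beta/N$. It remains to treat $\rho$.

On $[N,N^2]$, the function $\rho$ decreases except for upward jumps of size $1/(lN)$ at $x=lN$. Its total variation there is therefore $O(N^{-1}\ln N)$. For every $x$ we also have $0\le\rho(x)-1/N<1/x$. The step that crosses $N^2$ thus contributes at most $1/N$, and all later steps contribute at most $\sum_{m_i>N^2}1/m_i\le2/N$. Altogether,

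$$
\sum_k|r_{k+1}-r_k|\le C\,\frac{\ln N}{N}, \tag{13}
$$

uniformly in $n$.

Now let $z_0=\zeta_\lambda$ and $z_{k+1}=M_{r_k}(z_k)$. The fixed points of $M_r$ solve

$$
2z^2+[1-r(1-2\sigma)]z+r\sigma=0 .
$$

At $r=1$ the discriminant is $4\sigma(\sigma-2)$, which is negative and bounded away from zero on $\Lambda$. For $r$ near one there is therefore a fixed point $\zeta(r)$ in the upper half-plane. It is Lipschitz in $r$, uniformly in $\lambda$.

Each $M_r$ is a real Möbius map with positive determinant, so it preserves the hyperbolic distance $d_{\rm h}$ of the upper half-plane. Consequently

$$
d_{\rm h}\big(z_{k+1},\zeta(r_k)\big)=d_{\rm h}\big(z_k,\zeta(r_k)\big).
$$

The distance to the current fixed point can change only when that point moves. The triangle inequality and Eq. (13) give, for every $k$,

$$
d_{\rm h}(z_k,\zeta_\lambda)\le C\left(\frac1N+\sum_i|r_{i+1}-r_i|\right)\le C\,\frac{\ln N}{N}.
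$$

For large $N$, all $z_k$ therefore stay in the compact set of Sec. II D. Apply Lemma 4 at every step and add the errors using Eq. (12). Replacing $z_Q$ by $\zeta_\lambda$ at the end gives Eq. (11). ∎

### C. The robust splitter

**Theorem 2.** *Fix $0<\lambda_-\le\lambda_+$ and a nonnegative pulse shape. There is a constant $C_1$, depending only on $\lambda_\pm$, with the following property. For every $\varepsilon\in(0,1)$ there are $C_2<\infty$ and $\kappa_0>0$, both independent of $n$, such that for every $n\ge1$ one sequence of pulses of that shape gives*

$$
F\ge1-\varepsilon\qquad\text{for all }\lambda\in[\lambda_-,\lambda_+]\text{ and }|\kappa|\le\kappa_0 .
$$

*The sequence satisfies*

$$
\text{number of pulses}\le C_1\,\varepsilon^{-1/2}\ln(2/\varepsilon)\,\ln n+C_2,
$$

$$
\text{duration}\le C_2,\qquad \text{area}\le\frac{2n}{\lambda_-}+C_2 .
$$

*Proof.* Fix $N$ as in the Proposition, and first let $n$ be large. We place an entrance stage before the accelerator and an exit stage after it.

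*Entrance.* Consider the states

$$
\Psi_\kappa=\frac{1}{\sqrt2}\left[\Phi_\kappa(P_0,\tau_0,\zeta_\lambda)+\mathcal P\,\Phi_{-\kappa}(P_0,\tau_0,\zeta_\lambda)\right].
$$

The two packets are centered at $\pm\theta_\lambda$, and $|\theta_\lambda|\le\pi/6$ is bounded away from zero. Hence $\|\Psi_\kappa\|=1+O(\sqrt{\tau_*})$. The state $\Psi_0$ is even and continuous in $(\lambda,\tau_0)$.

By Eq. (10), $n$ enters only through $\tau_0\in[\tau_*,2\tau_*]$. Apply Lemma 3 on a sufficiently fine finite grid of values of $\tau_0$. This gives a finite list of words, independent of $n$. For each $n$, one of them takes $|0\rangle$ to within $C/N$ of $\Psi_0$ for all $\lambda$.

These words are strongly continuous in $\kappa$. For some $\kappa_0>0$ independent of $n$, the chosen word therefore prepares $\Psi_\kappa$ to within $C/N$ whenever $|\kappa|\le\kappa_0$.

*Exit.* Lemma 3 and the group property similarly give a finite list of extended words, indexed by a grid of values of $\tau_Q$. One of them takes $\Phi_0(0,\tau_Q,\zeta_\lambda)$ to within $C/N$ of $|0\rangle$ for all $\lambda$. Write it as a product of kicks and factors $D(\tau)T(\phi)$, with $\tau\in[1,1+2\pi]$.

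The atoms' own motion supplies the translations. Replace each factor $D(\tau)T(\phi)$ by a single gap $\tau'\in[\tau,\tau+\pi/n)$ with $2n\tau'\equiv\phi\pmod{2\pi}$. The boost $e^{in\theta}$ commutes with kicks, and

$$
e^{-in\theta}D(\tau')e^{in\theta}|j\rangle
=e^{-i\tau'(n^2+2n\kappa)}\,e^{-i\tau'(j+\kappa)^2}\,e^{-i\phi j}\,|j\rangle . \tag{14}
$$

The first factor is a global phase. As $n\to\infty$ and $\kappa\to0$, the rest converges strongly to $D(\tau)T(\phi)$ at $\kappa=0$.

The number of factors is bounded and the states involved form a compact set, so the convergence is uniform over $\lambda$, $\tau_Q$, and the finite list. Moreover, $\Phi_\kappa(n,\tau_Q,\zeta_\lambda)$ equals $e^{in\theta}\Phi_\kappa(0,\tau_Q,\zeta_\lambda)$ up to a phase.

There is thus an $n_0\ge2\pi N^5$ such that, after decreasing $\kappa_0$, the following holds for all $n\ge n_0$ and $|\kappa|\le\kappa_0$. The exit stage takes $\Phi_\kappa(n,\tau_Q,\zeta_\lambda)$ to within $C/N$ of $|n\rangle$, up to a phase.

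*Assembly.* The accelerator and the exit stage together take the first packet of $\Psi_\kappa$ to $e^{i\alpha(\lambda,\kappa)}|n\rangle$, with error $C\ln N/N$. By reflection, they take the second packet to $e^{i\alpha(\lambda,-\kappa)}|-n\rangle$, with the same error. By linearity, the final state is within $C\ln N/N$ of

$$
\frac{e^{i\alpha(\lambda,\kappa)}|n\rangle+e^{i\alpha(\lambda,-\kappa)}|-n\rangle}{\sqrt2}.
$$

For the finitely many $n<n_0$, apply Lemma 3 directly with $\chi_\lambda=e_n$, and decrease $\kappa_0$ once more.

Finally, replace the kicks by shaped pulses whose duration is so short that expression (4) is at most $1/N$. This adds less than one unit to the total duration. We obtain

$$
1-F\le\left(C\,\frac{\ln N}{N}\right)^2 .
$$

Choosing $N$ as a large enough multiple of $\varepsilon^{-1/2}\ln(2/\varepsilon)$, rounded up, makes this at most $\varepsilon$. The entrance and exit stages have pulse number, duration, and area bounded independently of $n$. The Proposition gives the remaining bounds. ∎

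The area cannot be much smaller. For any waveform at $\kappa=0$, Eq. (1) gives $d\|p\psi\|/dt\le\lambda u$, while the final state has $\|p\psi\|\ge n\sqrt F$. Every splitter with $F\ge1-\varepsilon$ at $\lambda_-$ therefore has

$$
\int u\,dt\ \ge\ \frac{n\sqrt{1-\varepsilon}}{\lambda_-}.
$$

## IV. Analysis and Discussion

### A. Fidelity

The decline from 0.999 to 0.923 in Ref. [4] is not a limit of the equal-amplitude two-pulse protocol. The supremum over its four parameters is one at every order, and two is the least number of square pulses for which this is true.

Equation (8) also assigns a role to each part of the sequence. The first pulse writes a triangular phase profile. The gap converts that profile into the target density, and the second pulse supplies the signs.

Theorem 1 gives no bound on $\tau_1$ or $\tau_3$ and no robustness. Kronecker's theorem may require very long pulses.

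### B. Sensitivity

In Ref. [4], a fractional amplitude error $\delta$ costs a loss quadratic in $\delta$. Even the least intensity-sensitive tuning listed there for $n=4$ loses about 0.05 in fidelity from a 5% error in its first pulse. Theorem 2 bounds the entire loss by $\varepsilon$, over an intensity interval of any prescribed width and at every order. It also goes beyond the finite range of orders treated numerically in Ref. [6], and it bounds the resources needed as $n$ grows.

The mechanism is phase stability. A change in intensity moves the point $\theta_\lambda$ at which the packet is kicked, but it leaves the momenta $P_k$ unchanged. The kicks can then grow in proportion to the momentum, so that doubling $n$ requires only a bounded number of additional pulses. The errors do not accumulate with $n$, because the cubic corrections form two geometric series and the ratios $r_k$ have small total variation.

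Our error model is a common intensity factor, as in Refs. [5, 6]. It covers miscalibration, shot-to-shot drift, and intensity variation across the cloud. It does not cover independent errors in individual pulses or timing errors, both of which Ref. [4] examines. We bound the worst-case loss over an interval, not the curvature of $F$ at one point.

### C. Non-zero initial momentum and other limitations

The accelerator works uniformly in $\kappa$. Only the entrance and exit stages restrict the momentum window, which is why $\kappa_0$ does not shrink with $n$. For $\kappa\ne0$ the theorem controls the two populations and not their relative phase. For $\kappa=0$ that phase is exactly zero.

The constants $C_2$ and $\kappa_0$ come from compactness, and we have not estimated them. Theorem 2 therefore establishes a scaling law, and we do not claim that its sequences are shorter than numerically optimized ones at small $n$. Estimate (4) is met by pulses of duration of order $1/(n^2\ln n)$, which for bounded shapes means peak amplitudes $O(n^3\ln n)$. As in Ref. [4], interactions and spontaneous emission are outside the model.

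## V. Conclusion and Future Work

Two equal square pulses approximate the $\pm2n\hbar k_0$ splitter arbitrarily well at every order. Robustness over any positive intensity interval can be obtained with $O(\log n)$ pulses, bounded duration, and area linear in $n$.

We have not shown that $\log n$ pulses are necessary for robustness, and a matching lower bound is the main open question. It would also be useful to design the entrance and exit stages numerically, since each is a problem of fixed size, and to lower the peak amplitude by allowing for the atoms' motion during each pulse.
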